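\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hY}{\hat Y}
\newcommand{\hH}{\hat H}

\title{\bf Schwarzschild Black Holes as Limits of\\ Regular Brane-Antibrane Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct static supergravity solutions in which extremal three-charge black holes, made alternately of branes and of antibranes, are held apart by smooth Kaluza-Klein bubbles. There are no struts or orbifold points. The solutions converge to the four- or five-dimensional Schwarzschild metric everywhere outside its horizon. Each constituent has exactly the Strominger-Vafa entropy of its charges, and the total tends to the fraction $2^{4/3}e^{12\zeta'(-1)}\simeq0.346$ of the Schwarzschild entropy. The same fraction is obtained for non-extremal three-charge black holes, at any distance from extremality and for any string coupling.
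\end{abstract}

\section{Introduction and summary}

String theory accounts for the entropy of extremal black holes by counting bound states of branes \cite{SV}. A Schwarzschild black hole is neutral, so a description of the same kind needs antibranes as well. Danielsson, G\"uijosa and Kruczenski \cite{DGK} treated a stack of thermal D3-branes and a stack of antibranes as non-interacting, and maximized their entropy at fixed energy. They obtained $2^{-3/4}$ times the entropy of the neutral black three-brane. The model does not say why the brane system and the black brane should be related.

Gl\"uck and Oz \cite{GO} proposed such a relation in supergravity. They identified the brane-antibrane system with a Kaluza-Klein bubble, and connected it to the black three-brane by dimensional reductions, orbifolds and dualities. The argument assumes that certain orbifold relations persist at strong coupling. It applies when the coupling is tuned to the size of the black brane, does not carry over directly to charged black branes, and predicts only that the two entropies have the same order of magnitude.

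A precise relation would be a family of supergravity solutions with three properties. The solutions should be regular. Their horizons should be extremal, with an entropy given by a known brane count. And they should converge to the Schwarzschild geometry. Earlier constructions have some of these properties.
\begin{itemize}
\item Heidmann \cite{Half} found a regular bound state of two oppositely charged Strominger-Vafa black holes, carrying half of the Schwarzschild entropy. Its macroscopic limit is the singular Zipoy-Voorhees metric with $\delta=2$. The extremal chains of Heidmann and Mehta \cite{HM} have the same limit. Reaching the Schwarzschild metric was posed as an open problem in \cite{Half}, where it was suggested that near-extremal constituents might be the way to do so.
\item Dulac and Heidmann \cite{DH} reached the Schwarzschild metric with chains of near-extremal Reissner-Nordstr\"om black holes of alternating charge, which carry a fraction of its entropy. These are solutions of Einstein-Maxwell theory, and they are supported by singular struts.
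\end{itemize}

In this paper we construct a family with all three properties. Consider eleven-dimensional supergravity on a rectangular torus $T^{11-D}$, with $D=4$ or $5$, and let $R$ and $\tilde R$ be the radii of two of its circles. Let $\mathcal B$ be the Schwarzschild black hole of radius $r_H$, or more generally the static non-extremal black hole with three M2-brane charges \cite{CT} obtained from it with any three fixed boost parameters. Our result is the following.

\medskip\noindent{\it
For every odd $n\ge3$, and all sufficiently small $R/r_H$ and $\tilde R/r_H$, there is a static solution such that:
\begin{enumerate}
\item[(a)] It is asymptotic to $\mathbb R^{1,D-1}\times T^{11-D}$. The metric and four-form are smooth outside and on the horizons.
\item[(b)] It has $n-1$ horizons, all extremal, with topology $S^3\times T^6$. The $k$-th horizon carries three M2-brane charges $N_{1,k},N_{2,k},N_{3,k}$ of sign $(-1)^{k+1}$. The total horizon entropy is exactly
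\begin{equation}
S_{\rm chain}=\sum_{k=1}^{n-1}2\pi\sqrt{|N_{1,k}N_{2,k}N_{3,k}|}\ .\label{Schain}
\end{equation}
\item[(c)] When $R/r_H,\tilde R/r_H\to0$ and then $n\to\infty$, the fields converge to those of $\mathcal B$, with all derivatives, on compact sets outside the horizon of $\mathcal B$. The mass and charges converge to those of $\mathcal B$.
\item[(d)] The entropies satisfy
\begin{equation}
\lim_{R/r_H,\,\tilde R/r_H\to0}\frac{S_{\rm chain}}{S_{BH}(\mathcal B)}=\kappa+O\Big(\frac{\log n}{n}\Big),\qquad
\kappa=2^{4/3}e^{12\zeta'(-1)}\simeq0.346\ .\label{main}
\end{equation}
\end{enumerate}}

For a fixed torus the limit is that of large mass, with $n$ growing sufficiently slowly. In the type IIB frame the neutral $\mathcal B$ is the black $p$-brane with $p=6$ or $5$, the constituents are D3-branes and anti-D3-branes carrying momentum, and the string coupling is arbitrary. For these black branes, the statement that brane-antibrane entropy equals black brane entropy up to a numerical factor is thus derived, and the factor is computed. We do not cover the case $p=3$ of \cite{GO}. We also note that $\kappa$ is smaller than the fraction $1/2$ of \cite{Half}, which belongs to a different limiting geometry.

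Several of our tools are known. Bubbles were used to balance black holes in \cite{EH}, and the splitting of the supergravity equations into Ernst equations is due to \cite{Ernst}. Alternating charges appear in \cite{DH}, and the confinement of large fluxes near their sources is the ``entrapment'' of \cite{HM}. The use of singular harmonic maps goes back to \cite{Wei}; see \cite{LS} for a recent application to conical singularities. What is new is to let two different circles shrink alternately along the chain, and to wrap one type of membrane on the angle around its axis. Every bubble then has its own flux parameter, and all the balance conditions can be solved for arbitrary positions of the black holes.

In section 2 we construct the solutions, and in section 3 we prove that they are regular. In section 4 we take the Schwarzschild limit, compare the entropies, and add charges. Section 5 discusses the limitations of the result. Appendix A proves the existence of the harmonic maps that we need, appendix B analyzes the conformal factor, and appendix C computes the horizon areas.

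\section{The supergravity description of brane-antibrane chains}

In this section we write down the field equations, deform the Schwarzschild solution into a singular vacuum solution, and then turn on the fluxes that will make it regular. Until section 4.3 we take $\mathcal B$ to be neutral.

\subsection{The field equations}

We group eight periodic coordinates into pairs $(x_I,\tilde x_I)$, $I=1,\dots,4$, and consider
\begin{align}
\dd s^2&=-W^2\dd t^2+\frac{W^2f^2}{\rho^2}(\dd\rho^2+\dd z^2)+\frac1W\sum_{I}X_I\big(e^{w_I}\dd x_I^2+e^{-w_I}\dd\tilde x_I^2\big),\nonumber\\
F&=\sum_I\dd A_I\wedge\dd t\wedge\dd x_I\wedge\dd\tilde x_I,\qquad W^3=\frac{X_1X_2X_3X_4}{\rho},\label{ansatz}
\end{align}
where all functions depend on $\rho>0$ and $z$. The coordinate $x_3$ is an angle of period $2\pi$, and so is $\tilde x_3$ if $D=5$. The others are coordinates on the torus. The periods of $x_4,\tilde x_4$ are $2\pi R,2\pi\tilde R$. We denote by $V_I$ the product of the two periods of pair $I$, and set $V=V_1V_2V_3V_4$. A curve in the $(\rho,z)$ plane with flat line element $\dd l$ lifts to a nine-surface of area
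\begin{equation}
V\int f\,\dd l\ .\label{area}
\end{equation}

Let $\nabla$ and $\Delta$ refer to flat $\mathbb R^3$ with cylindrical coordinates $(\rho,z)$, and let $\partial=\partial_\rho-i\partial_z$. Write the norms of the nine Killing vectors as $e^{\omega_a}$. The Einstein equations along these vectors, and their traceless part in the $(\rho,z)$ plane, are
\[
\Delta\omega_a=\frac12\sum_I\Big(\delta_{aI}-\frac13\Big)\frac{|\nabla A_I|^2}{X_I^2},\qquad
\frac2\rho\,\partial\log\frac{Wf}{\rho}=\sum_a(\partial\omega_a)^2-\frac1{\rho^2}-\frac12\sum_I\frac{(\partial A_I)^2}{X_I^2}.
\]
Here $\delta_{aI}=1$ for $a=t,x_I,\tilde x_I$ and is zero otherwise. The remaining trace equation follows from the Bianchi identity, and $F\wedge F=0$. The full system is therefore (compare \cite{Ernst})
\begin{gather}
\Delta w_I=0,\qquad\Delta\log X_I=\frac{|\nabla A_I|^2}{X_I^2},\qquad\nabla\cdot\frac{\nabla A_I}{X_I^2}=0,\label{electric}\\
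\partial\log\frac{f^2X_1X_2X_3X_4}{\rho^2}=\frac\rho2\sum_I\Big[\frac{(\partial X_I)^2-(\partial A_I)^2}{X_I^2}+(\partial w_I)^2\Big].\label{felectric}
\end{gather}
The last equation is integrable by virtue of (\ref{electric}).

We will mostly use the dual variables
\begin{equation}
Y_I=\rho/X_I,\qquad\partial A_I=i\rho\,Y_I^{-2}\,\partial H_I .\label{dual}
\end{equation}
Up to signs, $*F$ is the sum over $I$ of $\dd H_I$ wedged with the six differentials of the other three pairs. The equations become $\Delta w_I=0$ and
\begin{gather}
\Delta\log Y_I=-\frac{|\nabla H_I|^2}{Y_I^2},\qquad\nabla\cdot\frac{\nabla H_I}{Y_I^2}=0,\label{harm}\\
\partial\log f=\frac\rho4\sum_I\Big[\frac{(\partial Y_I)^2+(\partial H_I)^2}{Y_I^2}+(\partial w_I)^2\Big].\label{fmagnetic}
\end{gather}
Thus each $H_I+iY_I$ is a harmonic map to the hyperbolic plane. Isometries of that plane preserve (\ref{harm}) and leave $f$ unchanged.

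\subsection{The Schwarzschild solution and a singular seed}

Choose an odd $n\geq3$ and points $z_0<\dots<z_n$ on the axis, and let $\ell=z_n-z_0$. The interval $[z_{j-1},z_j]$ is called rod $j$, and it is odd or even according to $j$. The two remaining half-lines are the outer rods. We call $z_0,z_n$ the end junctions and the other $z_k$ the inner junctions. Define
\begin{gather}
r_k=\sqrt{\rho^2+(z-z_k)^2},\qquad\mu_k=r_k-(z-z_k),\nonumber\\
u_j=\frac12\log\frac{\mu_{j-1}}{\mu_j},\qquad u_+=\frac12\log\mu_n,\qquad u_-=\frac12\log\frac{\rho^2}{\mu_0}.
\end{gather}
Each of the $u$'s is harmonic and behaves as $\log\rho$ on its own rod. Let $u_o$ and $u_e$ be the sums of $u_j$ over odd and even $j$, and put
\begin{equation}
u=u_o+u_e,\qquad\chi=u_o-u_e .
\end{equation}

A function will be called \emph{smooth} at an interior point of a rod if it is a smooth function of $(\rho^2,z)$. It is smooth at $z_k$ if it is a smooth function of
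\begin{equation}
\xi^2=r_k-(z-z_k),\qquad\eta^2=r_k+(z-z_k).
\end{equation}
In these coordinates $\rho=\xi\eta$ and $\dd\rho^2+\dd z^2=(\xi^2+\eta^2)(\dd\xi^2+\dd\eta^2)$, and the rod above $z_k$ is $\xi=0$. Near a junction we write $r=r_k$ and $z-z_k=r\cos\theta$. Near infinity $r$ is the distance to the origin.

The Schwarzschild black hole times a flat torus is \cite{ER}
\begin{equation}
X_1=X_2=X_4=e^u,\quad X_3=\rho,\quad w_1=w_2=w_4=0,\quad w_3=u_+\pm u_-,\quad A_I=0,\label{schw}
\end{equation}
with the upper sign and $r_H=\ell$ for $D=4$, and the lower sign and $r_H^2=2\ell$ for $D=5$. We use units with $r_H=1$, and denote the function $f$ of this solution by $f_S$. On the horizon $\rho=0$, $z_0<z<z_n$, all the $\log Y_I$ and $w_I$ are smooth. By (\ref{fmagnetic}), $f_S$ is then a constant $f_H$ there, and the horizon area is $Vf_H\ell$.

Our seed is the vacuum solution
\begin{equation}
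X_1=X_2=e^{u-\chi},\qquad X_3=\rho e^{\chi},\qquad X_4=e^u,\qquad w_4=\chi,\label{seed}
\end{equation}
with $w_1,w_2,w_3$ as in (\ref{schw}). It is singular on the segment $[z_0,z_n]$. Its function $f=f_0$ is determined by
\begin{equation}
\partial\log\frac{f_0}{f_S}=\partial\chi+\rho\,\partial\chi\,\partial(\chi-u),\qquad \frac{f_0}{f_S}\to1\ \text{ at infinity}.\label{f0}
\end{equation}

\subsection{Turning on the fluxes}

We keep $X_4$ and all the $w_I$ as in the seed, with $A_4=0$, and deform the other three harmonic maps. Set
\begin{equation}
(U,\bar U)=(u_e,\ \log\rho-u_e)\ \text{ for } I=1,2,\qquad (U,\bar U)=(u_o,\ u_e)\ \text{ for } I=3,\label{UU}
\end{equation}
so that $1/Y_I=e^{U-\bar U}$ in the seed. The rods on which $U$ is singular will be called the \emph{flux rods} of the map. They are the even rods for $I=1,2$ and the odd rods for $I=3$.

Assign a real parameter $\eps_j$ to rod $j$. We show in appendix A that for small $\eps=(\eps_1,\dots,\eps_n)$ the equations (\ref{harm}) have solutions
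\begin{equation}
\hY_I=e^{U-\bar U+v},\qquad\hH_I=\sum_{\text{flux rods}}\eps_j\varphi_j+e^{2U}b ,\label{hat}
\end{equation}
the same for $I=1$ and $I=2$. Here $\varphi_j$ is a smooth cutoff of compact support, equal to $1$ near rod $j$ and to $0$ near the other flux rods. The functions $v$ and $b$ have the following properties.
\begin{itemize}
\item They are smooth everywhere, depend smoothly on $\eps$, and vanish at $\eps=0$.
\item At infinity they are $O(|\eps|/r)$, and for $I=1,2$ we have $b=O(|\eps|r^{-5/2})$. Each derivative gains a power of $r$.
\item At an inner junction, the term of $v$ linear in $\xi^2,\eta^2$ is a multiple of $\xi^2-\eta^2$.
\end{itemize}

We now apply an inversion, which is an isometry of the hyperbolic plane:
\begin{equation}
Y_I=\frac{\hY_I}{\hY_I^2+\hH_I^2},\qquad H_I=\pm\frac{\hH_I}{\hY_I^2+\hH_I^2},\qquad X_I=\rho\Big(\hY_I+\frac{\hH_I^2}{\hY_I}\Big),\label{inv}
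\end{equation}
with the upper sign for $I=1,2$ and the lower sign for $I=3$. We fix $f$ by (\ref{fmagnetic}) and by $f/f_S\to1$ at infinity. This defines the chain. At $\eps=0$ it reduces to the seed. Its metric coefficients differ from those of (\ref{schw}) by factors $1+O(1/r)$, so it has the required asymptotics.

When all $\eps_j>0$, the potentials $H_1=H_2$ equal $1/\eps_j$ on the even rods and vanish on all other rods. The potential $H_3$ equals $-1/\eps_j$ on the odd rods and vanishes on the even ones. Small $\eps$ therefore means large flux.

\section{Regularity of the chains}

We first show that the only possible singularities on the rods are conical. We then remove them by a choice of $\eps$, and finally show that the inner junctions are smooth horizons.

Collect the relevant functions into the vector $\Phi=(\log\hY_1,\log\hY_2,\log\hY_3,\log Y_4,w_3,w_4)$. On each rod $\Phi-s\log\rho$ is smooth, where
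\begin{equation}
s_{\rm outer}=(-1,-1,0,1,\pm1,0),\qquad s_{\rm odd}=-s_{\rm even}=(-1,-1,1,0,0,1).\label{s}
\end{equation}
In all cases $|s|^2=4$. Appendix B derives the following consequences. On every rod $f/\rho$ is smooth and positive, and
\begin{equation}
K=\lim_{\rho\to0}\rho f\,e^{-s\cdot\Phi/2}\label{K}
\end{equation}
is a positive constant along the rod, depending smoothly on $\eps$ near $\eps=0$. Near $z_k$,
\begin{equation}
f=c_k\,\rho\,r^{-\gamma}e^{\sigma},\qquad\gamma=\begin{cases}2&\text{at inner junctions},\\ 1/2&\text{at end junctions},\end{cases}\label{fj}
\end{equation}
where $c_k>0$, and $\sigma$ is smooth and vanishes at $z_k$. At an inner junction $\sigma=\sigma_1r+O(r^2)$ with $\sigma_1$ independent of $\theta$. Finally, $\log(f/f_0)=O(|\eps|)$ uniformly on the half-plane.

\subsection{The bubbles}

Let all $\eps_j$ be positive. By (\ref{inv}), $X_1,X_2,X_3$ are smooth and positive in the interior of rod $j$. The value of $X_I$ is $\eps_j^2\rho/\hY_I$ on its flux rods and $\rho\hY_I$ on the others. Since $X_4/\rho$ is smooth and positive there, so is $W$. Inspection of (\ref{ansatz}) shows that exactly one metric coefficient vanishes, as $\rho^2$ times a smooth positive function. It is that of $x_4$ on odd rods and that of $\tilde x_4$ on even rods. The rods are thus Kaluza-Klein bubbles.

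On the outer rods $X_1,X_2,X_4$ and $X_3/\rho$ are smooth and positive. The same angle shrinks there as in the Schwarzschild solution.

At the end junction $z_0$, equation (\ref{inv}) shows that $X_1$, $X_2$ and $X_3/\eta$ are smooth and positive. So are $X_4/\xi$, $e^{w_4}/\xi$ and $e^{\pm w_3}/\eta$. Using $\gamma=1/2$ in (\ref{fj}), the part of the metric that degenerates is
\[
G_0(\dd\xi^2+\dd\eta^2)+G_1\,\xi^2\dd x_4^2+G_2\,\eta^2\dd\phi^2 .
\]
Here $\phi$ is the angle that shrinks on the adjacent outer rod, and the $G$'s are smooth and positive. This is a smooth metric on a ball in $\mathbb R^4$ as soon as the two adjacent rods are free of conical singularities. The same holds at $z_n$.

The four-form is smooth at all these points. For $I=1,2$ the circles $x_I,\tilde x_I$ never shrink. Moreover $H_I$ is a constant plus $\rho^2$ times a smooth function, so $A_I$ is smooth by (\ref{dual}). For $I=3$ we use the dual form $\dd H_3\wedge\dd x_4\wedge\dd\tilde x_4\wedge\cdots$. It is smooth because $H_3$ is smooth, and is constant on each rod where $x_4$ or $\tilde x_4$ shrinks.

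\subsection{Removing the conical singularities}

There is no conical singularity on rod $j$ if the shrinking circle has period $2\pi R_j$, where
\begin{equation}
R_j^2=\lim_{\rho\to0}\frac{f^2X_1X_2X_3}{\rho\,e^{\pm w_4}},\label{Rj}
\end{equation}
with the upper sign for odd $j$. Inserting the values of $X_I$ on the rod and comparing with (\ref{K}), we find
\begin{equation}
R_j=\eps_jK_j(\eps)\quad(j\text{ odd}),\qquad R_j=\eps_j^2K_j(\eps)\quad(j\text{ even}).
\end{equation}
On an outer rod the same computation, with the pairs $3$ and $4$ exchanged, gives the period $2\pi K$. Since $K$ is constant we may evaluate it at infinity, where it has the Schwarzschild value $1$. The outer rods are therefore always regular.

The remaining conditions are
\begin{equation}
\eps_jK_j(\eps)=R\quad(j\text{ odd}),\qquad\eps_j\sqrt{K_j(\eps)}=\sqrt{\tilde R}\quad(j\text{ even}).\label{balance}
\end{equation}
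The left-hand sides define a smooth map of $\eps\in\mathbb R^n$ that fixes the origin. Its Jacobian there is diagonal with positive entries. By the inverse function theorem, (\ref{balance}) has a unique small solution for all sufficiently small $R,\tilde R>0$. This solution has all $\eps_j>0$, and $\eps\to0$ as $R,\tilde R\to0$. No condition on the positions $z_k$ was needed.

\subsection{The horizons}

Consider an inner junction $z_k$ and $I\le3$. Suppose that the adjacent flux rod, with parameter $\eps_j$, lies above the junction; otherwise exchange $\xi$ and $\eta$. Then $\hY_I=g\xi/\eta$ with $g$ smooth and positive, and $\hH_I-\eps_j$ is $\xi^2$ times a smooth function. Hence
\[
X_I=g\xi^2+\frac{\hH_I^2\eta^2}{g},\qquad H_I=\pm\frac{\hH_I\eta^2}{g^2\xi^2+\hH_I^2\eta^2}.
\]
Since $\xi^2=r(1-\cos\theta)$ and $\eta^2=r(1+\cos\theta)$, the functions $X_I/r$, $Y_I/\sin\theta$ and $H_I$ are smooth in $(r,\cos\theta)$. Equation (\ref{dual}) then shows that $A_I$ is smooth in these variables too, with $|\partial_rA_I|=2\eps_j$ at $r=0$. We obtain
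\begin{equation}
X_I=p_I\xi^2+q_I\eta^2+O(r^2),\qquad A_I=A_I(z_k)\pm2\sqrt{p_Iq_I}\;r+O(r^2),\label{local}
\end{equation}
with positive constants $p_I,q_I$. In this subsection $O(r^2)$ means $r^2$ times a smooth function of $(r,\cos\theta)$. Integrating (\ref{dual}) over a small semicircle gives the jump of $H_I$ across the junction,
\begin{equation}
|\delta H_I|=\int_{-1}^1\frac{2\sqrt{p_Iq_I}\,\dd y}{[p_I(1-y)+q_I(1+y)]^2}=\frac1{\sqrt{p_Iq_I}}.\label{jump}
\end{equation}

It follows from (\ref{local}) that $W/r$ is smooth and positive. Define an advanced time by $\dd\tau=\dd t+c_k(1+\sigma_1r)r^{-2}\dd r$. By (\ref{fj}), the $(t,r,\theta)$ part of the metric is
\begin{equation}
\frac{W^2}{r^2}\Big[-r^2\dd\tau^2+2c_k(1+\sigma_1r)\dd\tau\,\dd r+c_k^2\frac{e^{2\sigma}-(1+\sigma_1r)^2}{r^2}\dd r^2+c_k^2e^{2\sigma}\dd\theta^2\Big].
\end{equation}
This is smooth and non-degenerate at $r=0$, because $\sigma=\sigma_1r+O(r^2)$. The first three pairs of circles have finite size. The circles $x_4$ and $\tilde x_4$ shrink smoothly at opposite ends of the $\theta$ interval, and form a three-sphere with it. The four-form is smooth because $\partial_\theta A_I$ vanishes as $r^2$. Hence $r=0$ is a smooth Killing horizon with zero surface gravity and topology $S^3\times T^6$. This proves (a).

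\section{Chains and black holes}

We now take equally spaced junctions, $z_k=z_0+k\ell/n$, and compare the chain with $\mathcal B$.

\subsection{The Schwarzschild limit}

For fixed $n$ and $R,\tilde R\to0$ we have $\eps\to0$. Away from the segment $[z_0,z_n]$ the chain therefore converges to the seed, which differs from the Schwarzschild solution only through
\begin{equation}
\chi=-\frac12\int_{z_0}^{z_n}\frac{\varsigma(z')\,\dd z'}{\sqrt{\rho^2+(z-z')^2}} .
\end{equation}
Here $\varsigma=1$ on odd rods and $\varsigma=-1$ on even rods. The primitive of $\varsigma$ is bounded by $\ell/n$. Integrating by parts, we get $\chi=O(1/n)$ with all derivatives outside any neighborhood of the segment, and $\chi=O(1/nr)$ at infinity. By (\ref{f0}) the same bounds hold for $\log(f_0/f_S)$.

The complement of the segment is the whole exterior of the Schwarzschild black hole. The deviations from (\ref{schw}) at infinity are $O((|\eps|+1/n)/r)$, so the mass converges as well. This proves (c).

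\subsection{Comparison of entropies}

We use $16\pi G=(2\pi)^8l_p^9$, and define M2-brane numbers by $N=(2\pi l_p)^{-6}\oint*F$. At the $k$-th horizon, for $I\le3$,
\begin{equation}
N_{I,k}=\frac{V}{V_I}\frac{\delta H_I}{(2\pi l_p)^6}.\label{N}
\end{equation}
By the values of $H_I$ listed in section 2.3, all three jumps have the sign $(-1)^{k+1}$. Branes and antibranes therefore alternate. The total charges with $I=1,2$ vanish because $H_I=0$ on both outer rods. The total charge with $I=3$ vanishes too, since reflection symmetry and uniqueness in (\ref{balance}) give $\eps_1=\eps_n$.

By (\ref{area}) and (\ref{fj}), the area of the $k$-th horizon is $2c_kV$. Near the junction one of $e^{\pm w_4}$ behaves as $g_4\,\xi/\eta$, with $g_4$ a constant. Evaluating (\ref{Rj}) just above and just below $z_k$ with the help of (\ref{local}), we find
\begin{equation}
R_{k+1}^2=16c_k^2\,q_1q_2q_3/g_4,\qquad R_k^2=16c_k^2\,p_1p_2p_3\,g_4 .
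\end{equation}
The two radii are $R$ and $\tilde R$, and $V_4=4\pi^2R\tilde R$. Multiplying the two equations and using (\ref{jump}) gives $8\pi c_k=\sqrt{V_4|\delta H_1\delta H_2\delta H_3|}$. The entropy of the horizon is therefore
\begin{equation}
\frac{2c_kV}{4G}=\frac{2\pi V\sqrt{V_4|\delta H_1\delta H_2\delta H_3|}}{(2\pi l_p)^9}=2\pi\sqrt{|N_{1,k}N_{2,k}N_{3,k}|}.
\end{equation}
This is the Strominger-Vafa formula, and proves (b).

The Schwarzschild area is $Vf_H\ell$, so that
\begin{equation}
\frac{S_{\rm chain}}{S_{BH}}=\frac1n\sum_{k=1}^{n-1}\kappa_k,\qquad\kappa_k=\frac{2nc_k}{f_H\ell}.\label{ratio}
\end{equation}
Since $\log(f/f_0)=O(|\eps|)$ uniformly, the limit of $c_k$ as $R,\tilde R\to0$ can be read off from the seed. We do this in appendix C, and find that at $\eps=0$
\begin{equation}
\Big|\log\frac{\kappa_k}{\kappa}\Big|\le\frac54\Big(\frac1k+\frac1{n-k}\Big).\label{bound}
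\end{equation}
Summing over $k$ proves (d).

\subsection{Charged black holes}

Let $\mathcal E_\pm=A_I\pm X_I$. The last two equations of (\ref{electric}) are equivalent to
\begin{equation}
X_I\Delta\mathcal E_\pm=\pm|\nabla\mathcal E_\pm|^2 .\label{ernst}
\end{equation}
These equations and the right-hand side of (\ref{felectric}) are invariant under the Harrison transformation \cite{Har}
\begin{equation}
\mathcal E_\pm\to\frac{\mathcal E_\pm\cosh\alpha_I+\sinh\alpha_I}{\mathcal E_\pm\sinh\alpha_I+\cosh\alpha_I}.
\end{equation}
We apply it for $I=1,2,4$, the three pairs that lie in the torus. Its effect on the metric is
\begin{equation}
X_I\to\frac{X_I}{h_I},\quad f\to f\sqrt{h_1h_2h_4},\quad h_I=(\cosh\alpha_I+A_I\sinh\alpha_I)^2-X_I^2\sinh^2\alpha_I .
\end{equation}
For (\ref{schw}) we have $h_I=1+(1-e^{2u})\sinh^2\alpha_I$. The result is the non-extremal three-charge black hole $\mathcal B$ of \cite{CT}. Its entropy is that of the Schwarzschild black hole times $\cosh\alpha_1\cosh\alpha_2\cosh\alpha_4$.

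To transform the chain we must check that $h_I>0$. For $I=4$ this is clear, since $A_4=0$ and $X_4\le1$. For $I=1,2$, equation (\ref{inv}) gives
\[
Y_I^{-2}\dd H_I=(1-\hH_I^2/\hY_I^2)\,\dd\hH_I-2\hH_I\,\dd\log\hY_I .
\]
By (\ref{dual}), $|\nabla A_I|=O(|\eps|(1+r)^{-5/2})$ both near infinity and along the whole half-line $z=z_k$ ending at an inner junction. Normalizing $A_I$ to vanish at infinity, we get $A_I(z_k)=O(|\eps|)$. Now $\mathcal E_\pm$ are continuous on $\mathbb R^3$, equal $A_I(z_k)$ at the inner junctions, and tend to $\pm1$ at infinity. Elsewhere they obey the maximum principle by (\ref{ernst}). For small $\eps$ it follows that $|\mathcal E_\pm|\le1$, and so
\[
h_I=(\cosh\alpha_I+\mathcal E_+\sinh\alpha_I)(\cosh\alpha_I+\mathcal E_-\sinh\alpha_I)>0 .
\]

The $h_I$ are smooth away from the inner junctions and tend to $1$ at infinity. The new $A_4$ is a smooth function of $e^{2u}$. It is constant where $x_4$ or $\tilde x_4$ shrinks, and constant up to $O(r^2)$ at the inner junctions, so its field strength is smooth. Since $f^2X_1X_2X_3X_4$ is invariant, the outer rods stay regular, and every $R_j$ is multiplied by $\cosh\alpha_4$. We compensate by starting from the radii $R/\cosh\alpha_4$ and $\tilde R/\cosh\alpha_4$.

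At an inner junction, (\ref{local}) shows that each $h_I$ is a constant plus a multiple of $r$, up to $O(r^2)$. The forms (\ref{fj}) and (\ref{local}) are therefore preserved, with $p_I$ and $q_I$ divided by $h_I(z_k)$ for $I=1,2$. The proofs of (a) and (b) apply unchanged, and (c) follows from the neutral case. Finally,
\begin{equation}
c_k\to c_k\cosh\alpha_4\prod_{I=1,2}\big(\cosh\alpha_I+A_I(z_k)\sinh\alpha_I\big).
\end{equation}
As $\eps\to0$ this is the factor by which the entropy of $\mathcal B$ is multiplied. Hence (d) holds with the same $\kappa$ for all charges.

\subsection{The type IIB description}

The torus $(x_2,\tilde x_2)$ never degenerates, and has constant shape because $w_2=0$. Reducing on one of its circles and T-dualizing on the other gives a regular type IIB solution with constant dilaton. The coupling $g_s$ is the ratio of the two periods, which played no role above and is arbitrary. The membranes with $I=2$ become momentum along the dual circle, and the others become D3-branes wrapping it. The horizons are thus made alternately of two intersecting stacks of D3-branes with momentum, and of anti-D3-branes with opposite momentum. The neutral limit is the black $(10-D)$-brane.

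\section{Discussion and generalizations}

We have shown that the Schwarzschild exterior is a limit of regular brane-antibrane solutions at zero temperature, and that the Strominger-Vafa entropy of these solutions is a definite fraction of the Bekenstein-Hawking entropy. Like the factor found in \cite{DGK}, this fraction does not depend on the charges. It is also the same in four and five dimensions. Equation (\ref{bound}) shows that it is local: away from the ends of the chain, each constituent carries the fraction $\kappa$ of the area of the piece of horizon that it replaces.

The analysis is classical. Each solution can be scaled up until its curvature is small and its non-shrinking circles are large in Planck units. The brane numbers are then large, and we have treated them as continuous. As for the bubbles of \cite{GO,Half}, fermions are antiperiodic around the shrinking circles and supersymmetry is broken. What we have proved is that the horizon entropy equals (\ref{Schain}). Reading it as a number of states relies, as in \cite{Half}, on applying the leading-order count of \cite{SV} to extremal horizons in a non-supersymmetric background. We have not studied stability.

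The chains do not account for the full Schwarzschild entropy, and we have not shown that $\kappa$ is the largest fraction compatible with the Schwarzschild limit. Sections 2 and 3 hold for arbitrary positions $z_k$, so they provide a large family in which this question can be examined. Black $p$-branes with $p\le4$ require a different method, because their lifts have fewer than the nine commuting isometries used in (\ref{ansatz}).

\appendix

\section{Existence of the harmonic maps}

Write $a=\sum\eps_j\varphi_j$. Substituting (\ref{hat}) into (\ref{harm}), and using that $U$ and $\bar U$ are harmonic, we get
\begin{align}
\Delta v&=-e^{2\bar U-2U-2v}\,\big|\nabla a+e^{2U}(\nabla b+2b\nabla U)\big|^2,\label{veq}\\
Lb&=2\nabla v\cdot(\nabla b+2b\nabla U)-e^{-2U}\big[\Delta a-2\nabla(U-\bar U+v)\cdot\nabla a\big],\label{beq}
\end{align}
where
\begin{equation}
Lb=\Delta b+2\nabla(U+\bar U)\cdot\nabla b+4(\nabla U\cdot\nabla\bar U)\,b=e^{-2\bar U}\nabla\cdot\big(e^{2\bar U-2U}\nabla(e^{2U}b)\big).\label{L}
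\end{equation}
We solve these equations by the implicit function theorem. For $I=1,2$ the points $z_0,z_n$ play no role, and are treated as ordinary axis points. Every junction of the problem is then an end of a flux rod, and $\nabla a$ vanishes near all flux rods.

\paragraph{Local structure.} Near a junction we multiply the equations by $\xi^2+\eta^2$. This turns $\Delta$ into
\[
\partial_\xi^2+\xi^{-1}\partial_\xi+\partial_\eta^2+\eta^{-1}\partial_\eta ,
\]
and turns products of gradients into products of $(\xi,\eta)$ gradients. Up to smooth terms, $U$ is one of $\log\xi,\log\eta$, and $\bar U$ is the other one or zero.

We regard $\rho$, $\xi$ and $\eta$ as radial coordinates. For $\Delta$ each is the radius of an $\mathbb R^2$. For $L$ it is the radius of an $\mathbb R^4$ if its logarithm occurs in $U+\bar U$, and of an $\mathbb R^2$ otherwise. In these charts both operators are elliptic with smooth coefficients. The coefficient $\nabla U\cdot\nabla\bar U$ is smooth because $U$ and $\bar U$ are singular on different rods and $\nabla\xi\cdot\nabla\eta=0$.

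At infinity, $\Delta$ is the Laplacian of $\mathbb R^d$ with $d=3$. The operator $L$ is asymptotic to that of $\mathbb R^d$ with $d=5$ for $I=1,2$, and with $d=3$ for $I=3$.

\paragraph{Function spaces.} We take $v$ and $b$ to be of class $C^{2,1/2}$ in the local coordinates, and even in $\rho$ or in $\xi$ and $\eta$. At infinity we use the weighted H\"older norm for decay $r^{-\delta}$, with $\delta=3/4$ when $d=3$ and $\delta=5/2$ when $d=5$. Sources are even, of class $C^{0,1/2}$ after multiplication by $\xi^2+\eta^2$ near junctions, and decay as $r^{-\delta-2}$.

The right-hand side of (\ref{veq}) is $e^{-2v}$ times a polynomial in $\eps$, $b$ and the first derivatives of $b$, with smooth coefficients. Indeed, the factor $e^{2U}$ cancels the poles of $|\nabla U|^2$. The only singular coefficient in (\ref{beq}) occurs in $b\,\nabla v\cdot\nabla U$, which contains $\rho^{-1}\partial_\rho v$ or its analogue in $\xi$ or $\eta$. For even $v$,
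\[
\rho^{-1}\partial_\rho v(\rho,z)=\int_0^1(\partial_\rho^2v)(y\rho,z)\,\dd y ,
\]
so this expression is bounded from $C^{2,1/2}$ to $C^{0,1/2}$. At infinity the right-hand sides are $O(r^{-5})$ for $I=1,2$ and $O(r^{-7/2})$ for $I=3$. The equations therefore define a smooth map of $(\eps,v,b)$ between Banach spaces. It vanishes at the origin, where its derivative in $(v,b)$ is $(\Delta,L)$.

\paragraph{Invertibility.} The flat Laplacian of $\mathbb R^d$ is an isomorphism between the weighted spaces when $0<\delta<d-2$. Patching its inverse with local Schauder parametrices in the charts above shows that $\Delta$ and $L$ are Fredholm, as on any asymptotically flat manifold (see for instance \cite{Bar}). They are formally self-adjoint for the measures $\dd^3x$ and $e^{2U+2\bar U}\dd^3x$. The dual decay rate $d-2-\delta$ is positive, so both kernel and cokernel consist of smooth homogeneous solutions that decay at infinity.

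For $\Delta$ such a solution is a decaying harmonic function, and vanishes. Suppose that $Lb=0$. The continuous function $e^{2U}b$ vanishes at infinity and on the flux rods, including their ends. By (\ref{L}), everywhere else it solves an elliptic equation with no zeroth-order term. The coefficients are smooth if we regard $\rho$ as the radius of an $\mathbb R^4$ on the rods of $\bar U$. The maximum principle gives $b=0$.

Hence $(\Delta,L)$ is an isomorphism. There is a unique small solution $(v,b)$, which depends smoothly on $\eps$.

\paragraph{Further properties.} The right-hand side of (\ref{veq}) is of class $C^{1,1/2}$, so $v\in C^{3,1/2}$. Then (\ref{beq}) gives $b\in C^{3,1/2}$. Iterating, $v$ and $b$ are smooth, and all their derivatives are $O(|\eps|)$. At infinity $\Delta v$, and for $I=3$ also $\Delta b$, is $O(|\eps|r^{-7/2})$. This is integrable on $\mathbb R^3$, which improves the decay to $O(|\eps|/r)$.

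At an inner junction $e^{2U+2\bar U}$ is $\xi^2\eta^2$ times a smooth function. By (\ref{veq}), $(\xi^2+\eta^2)\Delta v$ then vanishes at the junction. The coefficients of $\xi^2$ and $\eta^2$ in $v$ therefore sum to zero.

\section{The function $f$ near the axis}

In the variables of section 3, equation (\ref{fmagnetic}) reads
\begin{equation}
\partial\rho\;\partial\log f=\frac\rho4\Big[(\partial\Phi)^2+\sum_{I\le3}\frac{(\partial\hH_I)^2}{\hY_I^2}\Big].\label{f1}
\end{equation}
We inserted $\partial\rho=1$ so that the equation keeps its form in any conformal coordinates. Differentiating and using the field equations gives
\begin{equation}
(\partial_\rho^2+\partial_z^2)\log f=-\frac14\Big[|\nabla\Phi|^2+\sum_{I\le3}\frac{|\nabla\hH_I|^2}{\hY_I^2}\Big].\label{f2}
\end{equation}

On a rod, $\Phi-s\log\rho$ is smooth and $|s|^2=4$. Where $\hY_I$ vanishes, $\hH_I$ is a constant plus $\rho^2$ times a smooth function. Equation (\ref{f1}) then shows that $\log(f/\rho)$ is smooth, and that $\partial_z\log f=\frac12s\cdot\partial_z\Phi$ at $\rho=0$. Thus (\ref{K}) is constant along the rod.

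Near a junction write $\Phi=s_+\log\xi+s_-\log\eta+\Psi$, where $s_\pm$ belong to the rods above and below, and $\Psi$ is smooth. We replace $\partial$ by $\partial'=\partial_\xi-i\partial_\eta$. If $\Psi$ and $\hH_I$ were constant, (\ref{f1}) would be solved by $f=\rho r^{-\gamma}$ with $\gamma=1-s_+\cdot s_-/4$. By (\ref{s}) these are the exponents in (\ref{fj}). For the remainder $\sigma$ we get
\begin{equation}
(\eta-i\xi)\,\partial'\sigma=\frac12(\eta s_+-i\xi s_-)\cdot\partial'\Psi+\frac{\xi\eta}4\Big[(\partial'\Psi)^2+\sum_{I\le3}\frac{(\partial'\hH_I)^2}{\hY_I^2}\Big].\label{sigma}
\end{equation}
The right-hand side is $O(\xi^2+\eta^2)$. So $\sigma$, extended evenly to a punctured disc in the $(\xi,\eta)$ plane, has bounded gradient. By (\ref{f2}), $(\partial_\xi^2+\partial_\eta^2)\sigma$ extends smoothly to the whole disc. The singularity is therefore removable and $\sigma$ is smooth. We absorb its value at the junction into $c_k$.

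At an inner junction $s_-=-s_+$, and the last term of (\ref{sigma}) is $O(r^2)$. Each component of $\Psi$ is a regular harmonic function on a neighborhood in $\mathbb R^3$, possibly plus $v$. In both cases its linear term is a multiple of $\xi^2-\eta^2$. The right-hand side of (\ref{sigma}) is then, at leading order, a real multiple of $(\eta+i\xi)(\xi+i\eta)=i(\xi^2+\eta^2)$. If $\sigma=m\xi^2+m'\eta^2+O(r^2)$, the real part of the left-hand side is $2(m-m')\xi\eta$ at that order. Hence $m=m'$, and $\sigma=\sigma_1r+O(r^2)$.

Finally, subtract from (\ref{f1}) and (\ref{sigma}) their values at $\eps=0$. The gradient of $\log(f/f_0)$ is $O(|\eps|)$ in each local chart, and $O(|\eps|r^{-2})$ at infinity. Integrating from infinity gives $\log(f/f_0)=O(|\eps|)$ uniformly. Along the half-line of constant $z$ through the midpoint of a rod, the integral depends smoothly on $(\eps,v,b)$ in the norms of appendix A. This shows that $K$ depends smoothly on $\eps$.

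\section{The horizon areas}

We solve (\ref{f0}) explicitly. Let $\theta_k$ be the polar angle about $z_k$, and define
\[
\lambda_k=\log\frac{\mu_k}{\rho}=\log\tan\frac{\theta_k}2,\qquad Z_{kl}=r_kr_l+(z-z_k)(z-z_l)+\rho^2=2r_kr_l\cos^2\frac{\theta_k-\theta_l}{2}.
\]
From $\partial r_k=-ie^{i\theta_k}$ and $\partial\theta_k=e^{i\theta_k}/r_k$ one finds
\[
\rho\,\partial\lambda_k\,\partial\lambda_l=\frac{e^{i(\theta_k+\theta_l)}}\rho=\partial\log\frac\rho{Z_{kl}} .
\]
We have $\chi=\sum\beta_k\lambda_k$ and $\chi-u=\sum\beta_k'\lambda_k$. Here $\beta_k=\beta'_k=(-1)^k$ at the inner junctions, while $\beta_0=-\beta_n=1/2$ and $\beta_0'=\beta'_n=0$. Both sets of coefficients sum to zero. Therefore
\begin{equation}
\log\frac{f_0}{f_S}=\chi+\sum_{k,l}\beta_k\beta'_l\log\frac\rho{Z_{kl}},\label{f0sol}
\end{equation}
and the right-hand side vanishes at infinity as required.

Approach the inner junction $z_i$ along $z=z_i$, where $\rho f_0\to c_i$ and $f_S\to f_H$. Let $e_k=\mathrm{sign}(i-k)$, with $e_i=0$. Let $d_{kl}=|z_k-z_l|$ for $k\ne l$, and $d_{kk}=2\rho$. Then $\lambda_i=0$, and $e_k\lambda_k=\log(\rho/2d_{ik})+o(1)$ for $k\neq i$. For $k,l\ne i$, the leading term of $Z_{kl}$ is $2d_{ik}d_{il}$ when $k,l$ lie on the same side of $i$, and $\rho^2d_{kl}^2/(2d_{ik}d_{il})$ when they lie on opposite sides. Also $Z_{il}\simeq\rho\,d_{il}$ and $Z_{ii}=2\rho^2$. All cases are summarized by
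\[
\log\frac\rho{Z_{kl}}=e_l\lambda_k+e_k\lambda_l-e_ke_l\log\frac\rho2-(1-e_ke_l)\log d_{kl}+o(1).
\]
Since $\sum\beta_ke_k=0$ and $\sum\beta'_ke_k=-1$, the first three terms contribute $-\chi$ to (\ref{f0sol}). This leaves
\begin{equation}
\log\frac{2c_i}{f_H}=-\sum_{k\ne l}\beta_k\beta'_l(1-e_ke_l)\log d_{kl}.\label{ci}
\end{equation}

Now let $d_{kl}=|k-l|\,\ell/n$ for $k\ne l$, and introduce the polynomial
\[
P(x)=\sum_{k,l}\beta_k\beta'_l(1-e_ke_l)\,x^{|k-l|}=\sum_mP_mx^m .
\]
It satisfies $P(0)=1$ and $P(1)=0$. By (\ref{ratio}), (\ref{ci}) and Frullani's integral,
\begin{equation}
\log\kappa_i=-\sum_{m\ge1}P_m\log m=\int_0^\infty\big[P(e^{-y})-1+e^{-y}\big]\frac{\dd y}y .\label{frullani}
\end{equation}
The identity $2(1-e_ke_l)=(1+e_k)(1-e_l)+(1-e_k)(1+e_l)$ splits $P$ into products of geometric sums. Put
\[
g=\frac{1-x}{1+x},\qquad x_L=(-x)^i,\qquad x_R=(-x)^{n-i}.
\]
Then
\[
\sum_k\beta_k(1+e_k)x^{|i-k|}=(-1)^ig(1-x_L),\qquad\sum_k\beta'_k(1+e_k)x^{|i-k|}=(-1)^i\big[g-(1+g)x_L\big],
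\]
and the same formulas hold with $1-e_k$ and $x_R$. Hence
\begin{equation}
P=g^2-g\big(g+\tfrac12\big)(x_L+x_R)+g(1+g)\,x_Lx_R .
\end{equation}
For $x=e^{-y}$ we have $g=\tanh(y/2)\le\min(1,y/2)$, so
\[
|P-g^2|\le\tfrac54\,y\,\big(e^{-iy}+e^{-(n-i)y}\big),
\]
where $i$ is the index of the junction. Inserting this into (\ref{frullani}) proves (\ref{bound}), with
\begin{equation}
\log\kappa=\int_0^\infty\Big[e^{-y}-\frac1{\cosh^2(y/2)}\Big]\frac{\dd y}{y}.
\end{equation}
With an extra factor $y^s$ in the integrand, this integral equals $\Gamma(s)\,[1-4(1-2^{2-s})\zeta(s-1)]$. Letting $s\to0$ and using $\zeta(-1)=-1/12$, we obtain
\begin{equation}
\log\kappa=\tfrac43\log2+12\,\zeta'(-1).
\end{equation}
The known value $\zeta'(-1)\simeq-0.16542$ gives $\kappa\simeq0.346$.

\begin{thebibliography}{99}
\bibitem{SV} A.~Strominger and C.~Vafa, ``Microscopic origin of the Bekenstein-Hawking entropy,'' Phys.\ Lett.\ B {\bf 379} (1996) 99, hep-th/9601029.
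\bibitem{DGK} U.~H.~Danielsson, A.~G\"uijosa and M.~Kruczenski, ``Brane-antibrane systems at finite temperature and the entropy of black branes,'' JHEP {\bf 09} (2001) 011, hep-th/0106201.
\bibitem{GO} D.~Gl\"uck and Y.~Oz, ``Relating Schwarzschild black holes to branes-antibranes,'' hep-th/0612205.
\bibitem{Half} P.~Heidmann, ``Half the Schwarzschild entropy from Strominger-Vafa black holes,'' arXiv:2312.12496.
\bibitem{HM} P.~Heidmann and M.~Mehta, ``Electromagnetic entrapment in gravity,'' arXiv:2312.11607.
\bibitem{DH} R.~Dulac and P.~Heidmann, ``Building the blocks of Schwarzschild,'' arXiv:2404.18994.
\bibitem{CT} M.~Cveti\v c and A.~A.~Tseytlin, ``Non-extreme black holes from non-extreme intersecting M-branes,'' hep-th/9606033.
\bibitem{EH} H.~Elvang and G.~T.~Horowitz, ``When black holes meet Kaluza-Klein bubbles,'' hep-th/0210303.
\bibitem{Ernst} P.~Heidmann, ``Non-BPS floating branes and bubbling geometries in five dimensions,'' arXiv:2112.03279.
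\bibitem{Wei} G.~Weinstein, ``On rotating black holes in equilibrium in general relativity,'' Commun.\ Pure Appl.\ Math.\ {\bf 43} (1990) 903.
\bibitem{LS} M.~Li and S.~Sun, ``Gravitational instantons and harmonic maps,'' arXiv:2507.15284.
\bibitem{ER} R.~Emparan and H.~S.~Reall, ``Generalized Weyl solutions,'' hep-th/0110258.
\bibitem{Har} B.~K.~Harrison, ``New solutions of the Einstein-Maxwell equations from old,'' J.\ Math.\ Phys.\ {\bf 9} (1968) 1744.
\bibitem{Bar} R.~Bartnik, ``The mass of an asymptotically flat manifold,'' Commun.\ Pure Appl.\ Math.\ {\bf 39} (1986) 661.
\end{thebibliography}

\end{document}
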